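# HOW SMALL CAN THE SHADOWING CORRECTIONS TO THE BFKL POMERON BE?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shadowing corrections (SC) are usually taken to be of relative order $\kappa$, where $\kappa$ is the one-Pomeron amplitude. I show that for the BFKL Pomeron they are at least of order $\sqrt\kappa$. In leading-logarithmic JIMWLK evolution with $N_c=3$, wherever the linear solution has reached the Pomeron form with $\kappa\le9/4$, the relative SC are at least $\frac29\sqrt\kappa$, for any target. The power is sharp for the Balitsky–Kovchegov equation. There the amplitude on a dilute homogeneous target tends to a universal function $\kappa-C\kappa^{3/2}+\frac12\kappa^2+\dots$, with $0.68<C<1.23$. The leading SC to $F_L$, $F_2$ and $xG$ stand in fixed ratios.

---

This paper deals with two questions.

**Q1:** How fast do the SC to the BFKL Pomeron [1] die out when the parton system becomes dilute?

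**Q2:** Are they confined to the gluon structure function?

Both come from Levin's talk [2]. He observed that at HERA the band of anomalous dimensions $\frac12<\langle\gamma\rangle<1$ lies where the shadowing parameter $\kappa$ of Refs. [3] exceeds 1. He concluded that the Pomeron is hidden, and that the SC are large in $xG$ but modest in $F_2$. The argument used the GRV gluon density and the Glauber–Mueller formula. Its dependence on the input and on the process was left open.

That formula has since been replaced by the Balitsky–JIMWLK hierarchy [4] and its mean-field version, the BK equation [5,6]. The saturation front is known to be governed by $\langle\gamma\rangle\approx0.37$ [3,7,8], so on a given target the Pomeron point $\langle\gamma\rangle=\frac12$ eventually falls behind the front. One window remains: a dilute target, at energies where the Pomeron has formed but $\kappa$ is still small. The standard description of this window is a series in integer powers of $\kappa$ [6,9], with relative SC of order $\kappa$ at most.

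I will show that the corrections in this window are parametrically larger. Let $N$ be the dipole amplitude and $\delta=1-N/\kappa$. In the Pomeron limit defined below,

$$\delta\ \ge\ \tfrac29\sqrt\kappa\qquad(\text{JIMWLK},\ N_c=3,\ \kappa\le\tfrac94),\tag{1}$$

$$\delta=C\sqrt\kappa-\tfrac12\kappa+\dots\qquad(\text{BK, homogeneous target}).\tag{2}$$

I know of no earlier derivation of either result. Both are statements about the leading-logarithmic equations at fixed coupling, with the full kernel. Three ingredients are needed.

## 1. $\langle\gamma\rangle=\frac12$ and $\langle\gamma\rangle=\frac14$

Let $d=(x,y)$ be a dipole of size $r=|x-y|$, and let $t=(\alpha_sN_c/\pi)\ln(1/x_B)$. The BFKL operator is

$$HF(x,y)=\int d\mu\,[F(x,z)+F(z,y)-F(x,y)],\qquad d\mu=\frac{d^2z}{2\pi}\frac{r^2}{|x-z|^2|z-y|^2}.\tag{3}$$

I write $a_1=|x-z|/r$ and $a_2=|z-y|/r$.

The evolution operator $P_t=e^{tH}$ is an average over Mueller's cascade [9]: $P_tF(d)=\mathbb E\sum_iF(d_i)$. It therefore preserves positivity. (For the construction of such cascades without a cutoff, see [10].) On powers it gives

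$$P_t\,r^s=e^{\chi(s)t}r^s,\qquad\chi(s)=2\psi(1)-\psi(\tfrac s2)-\psi(1-\tfrac s2),\qquad0<s<2.\tag{4}$$

The power $r^s$ corresponds to $xG\propto(Q^2)^{\langle\gamma\rangle}$ with $\langle\gamma\rangle=1-s/2$.

The function $\chi$ is strictly convex and diverges at both ends of $(0,2)$. Hence the velocity $\chi(s)/s$ has a single minimum, at $s_c\approx1.255$. Every $s_0<s_c$ has one partner $s_1\in(s_c,2)$ with the same velocity. Put $p=s_1/s_0$. By convexity,

$$\beta\equiv q\chi(s_0)-\chi(qs_0)>0\qquad\text{for }1<q<p.\tag{5}$$

The Pomeron is $s_0=1$. Gauss's values of $\psi$ at $\frac14,\frac12,\frac34$ give

$$\chi(1)=4\ln2\equiv\omega,\qquad\chi(\tfrac32)=6\ln2=\tfrac32\,\omega.\tag{6}$$

The partner of the Pomeron is therefore exactly $s_1=\frac32$, or $\langle\gamma\rangle=\frac14$, and $p=\frac32$. This identity is the origin of the square root.

## 2. $\kappa$

Let $u(t)=P_tN(0)$ be the amplitude without SC. For $r\sim1/Q$ it is, up to a constant factor, the parameter $3\pi\alpha_s\,xG/(Q^2R^2)$ of [2], evaluated with the unshadowed density.

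**Definition.** Consider a sequence of targets, dipoles $d$ and rapidities $t\to\infty$. Use coordinates in which $d$ has a fixed position and length. The sequence is a *BFKL limit* with exponent $s_0$ and strength $\kappa\in(0,\infty)$ if, for every fixed $T\ge0$ and every fixed dipole $d'$ of size $r'$,

$$u(d',t-T)\ \longrightarrow\ \kappa_T(d')\equiv\kappa\,e^{-\chi(s_0)T}(r'/r)^{s_0}.\tag{7}$$

The *Pomeron limit* is the case $s_0=1$.

This condition concerns only the linear solution. For $s_0=1$ it says that the solution has intercept $\omega$ and anomalous dimension $\frac12$ near the point of observation.

Both sides of (7) are non-negative, and $P_Tu(t-T)=u(d,t)\to\kappa=P_T\kappa_T$ at $d$. Pointwise convergence together with convergence of the integrals implies $L^1$ convergence (Scheffé's lemma). Using also (4), we have at $d$

$$\Delta_T\equiv P_T|u(t-T)-\kappa_T|\to0,\qquad P_T(\kappa_T^{\,q})=\kappa^qe^{-\beta T}.\tag{8}$$

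**Dilute homogeneous target.** Denote Mellin transforms by $\hat f(s)=\int_0^\infty dr\,r^{-s-1}f(r)$. Take $N(r,0)=\varepsilon f(r)$, with $0\le f\le\min(1,r)$ and $0<\hat f(1)<\infty$. An example is $f=1-e^{-r^2}$. Then

$$u=\varepsilon\int\frac{d\nu}{2\pi}\,\hat f(1+i\nu)\,r^{1+i\nu}e^{\chi(1+i\nu)t}.$$

The function $\chi(1+i\nu)$ is real, has its only maximum at $\nu=0$, and falls as $-2\ln|\nu|$. Laplace's method gives, uniformly in $r$,

$$u=\frac{\varepsilon\,r\,e^{\omega t}}{\sqrt{\pi Dt}}\Big[\hat f(1)\,e^{-\ln^2r/(Dt)}+o(1)\Big],\qquad D=14\zeta(3).\tag{9}$$

So $\varepsilon\to0$, $t\to\infty$ with $\ln r=O(\sqrt t)$ and $u\to\kappa$ is a Pomeron limit.

Equation (9) and $f\le r$ also give $u\le c\,\varepsilon re^{\omega t}/\sqrt{1+t}$ for all $r$ and $t$. Here and below $c$ denotes a constant. Since $1+t\le(1+\tau)(1+t-\tau)$,

$$u(d',t-\tau)\le c\sqrt{1+\tau}\;\kappa_\tau(d'),\qquad0\le\tau\le t.\tag{10}$$

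**Target of finite size.** For a target dipole of size $R$ at impact parameter $b_t\gg r,R$, the known asymptotic solution [11] is

$$u\propto\alpha_s^2\,L\,t^{-3/2}e^{\omega t-L-L^2/(Dt)},\qquad L=\ln\frac{16b_t^2}{rR}.$$

For $L\sim\sqrt t$ and $u\to\kappa$, it also obeys (7) with $s_0=1$.

## 3. The sign of the SC

Let $S_{xy}=\frac13\mathrm{tr}\,U_xU_y^\dagger$, where $U$ are the Wilson lines, and let $N=1-\mathrm{Re}\langle S\rangle$. The first equation of the hierarchy [4] is

$$\partial_tN=HN-B,\qquad B=\int d\mu\ \mathrm{Re}\,\langle(1-S_{xz})(1-S_{zy})\rangle.\tag{11}$$

I assume the usual regularity. Amplitudes are Hölder continuous in the end points and absolutely continuous in $t$. On finite intervals of $t$ they are bounded by a multiple of $r^s$, for some $0<s<2$. An equation of the form (11) can then be integrated:

$$N(t)=P_TN(t-T)-\int_0^Td\tau\,P_\tau B(t-\tau).\tag{12}$$

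**Lemma.** *For any ensemble of SU(3) Wilson lines, $B\ge0$ and $0\le N\le\frac32$.*

*Proof.* If $\Omega\in SU(3)$ has eigenvalues $\lambda_1,\lambda_2,\lambda_3$, then

$$3+2\,\mathrm{Re\,tr}\,\Omega=|1+\lambda_1+\bar\lambda_2|^2\ge0.$$

The same inequality holds for $e^{\pm2\pi i/3}\Omega$. Hence $S$ lies in the triangle whose vertices are the cube roots of unity. This gives $0\le N\le\frac32$ and $|\arg(1-S)|\le\pi/6$. The product in (11) thus has argument at most $\pi/3$ in modulus, and its real part is non-negative in every configuration. ∎

The triangle is well known, and was used in [12] to bound the odderon.

In the BK equation $B=\int d\mu\,N(x,z)N(z,y)\ge0$ and $0\le N\le1$. In both cases (12) implies $N\le u$.

## A1:

The first half of the answer uses nothing about $B$ except its sign.

**Theorem 1.** *Let $N$ obey $\partial_tN=HN-B$ with $B\ge0$ and $0\le N\le N_m$. In any BFKL limit with $0<s_0<s_c$, $\limsup N\le V(\kappa)$, where*

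$$V(\kappa)=\kappa\left[1-\Big(1-\frac1A\Big)\Big(\frac{\kappa}{AN_m}\Big)^{p-1}\right],\qquad A=\frac{s_1(2-s_0)}{2(s_1-s_0)}>1,\tag{13}$$

*for $\kappa\le AN_m$, and $V=N_m$ for larger $\kappa$. In the Pomeron limit $A=p=\frac32$, so that*

$$\liminf\delta\ \ge\ \sqrt{\frac{2\kappa}{27N_m}}\qquad\text{for }\kappa\le\tfrac32N_m.\tag{14}$$

By the Lemma we may take $N_m=\frac32$, which gives (1).

The proof turns the absorptive boundary of Refs. [8] into an inequality. The form of the barrier was suggested by optimal stopping for jump processes [13].

*Proof.* **The first step: a barrier.** Regard $V(\kappa_\tau(d'))$ as a function of $d'$ and of $t'=t-\tau$. Put

$$\rho=(\kappa_\tau/AN_m)^{1/s_0}\ \propto\ r'e^{t'\chi(s_0)/s_0}.$$

Then $V/N_m=A\rho^{s_0}-(A-1)\rho^{s_1}$ for $\rho\le1$, and $V/N_m=1$ for $\rho\ge1$.

Both powers solve the BFKL equation, because they have the same velocity. So at $\rho<1$, the quantity $(H-\partial_{t'})V$ receives contributions only from daughters whose relative size $a$ satisfies $a\rho>1$. After angular integration, the two daughters together have the distribution

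$$\frac{2\,da}{a(a^2-1)}=2\sum_{n\ge1}a^{-2n-1}da,\qquad a>1.$$

Therefore, for $\rho<1$,

$$\begin{aligned}\frac{(H-\partial_{t'})V}{N_m}&=\int_{1/\rho}^\infty\frac{2\,da}{a(a^2-1)}\Big[1-A(a\rho)^{s_0}+(A-1)(a\rho)^{s_1}\Big]\\&=2\sum_{n\ge1}\rho^{2n}\Big[\frac1{2n}-\frac A{2n-s_0}+\frac{A-1}{2n-s_1}\Big]\\&=-\sum_{n\ge1}\frac{s_0s_1(n-1)\,\rho^{2n}}{n(2n-s_0)(2n-s_1)}\ \le\ 0.\end{aligned}\tag{15}$$

The value of $A$ was chosen to cancel the term $n=1$.

**The second step: comparison.** Let $w=(N-V)_+$, where $F_+=\max(F,0)$. At a point where $w>0$ we have $V<N\le N_m$, so $\rho<1$ and (15) applies. At such a point

$$\partial_{t'}w\le H(N-V)\le Hw.$$

The last inequality holds because replacing $N-V$ by $w$ can only raise the two real terms in (3), and leaves the virtual term unchanged.

Where $w=0$ we have $Hw\ge0$, and $\partial_{t'}w=0$ for almost every such $t'$. Thus $\partial_{t'}w\le Hw$ in both cases. Integrating as in (12) gives $w(t)\le P_Tw(t-T)$.

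**The third step: loss of the initial condition.** Fix $1<q<p$. The difference $\min(N_m,\kappa)-V(\kappa)$ vanishes for $\kappa\ge AN_m$ and is $O(\kappa^p)$ below that value. It is therefore at most $c\kappa^q$ for all $\kappa$. Since $N\le\min(N_m,u)$,

$$w(t-T)\le|u(t-T)-\kappa_T|+c\,\kappa_T^{\,q}.$$

Applying $P_T$ and using (8),

$$N(d,t)\le V(\kappa)+\Delta_T+c\,\kappa^qe^{-\beta T}.\tag{16}$$

Now take the BFKL limit at fixed $T$, and then let $T\to\infty$. ∎

The theorem covers the whole band $\frac12\le\langle\gamma\rangle<1$ of [2]. As $s_0\to s_c$ it gives $V/\kappa\to0$, in agreement with the known failure of linear evolution at the front [8]. At the Pomeron point it gives the following values of $\delta$.

| $\kappa$ | 0.1 | 0.01 | 0.001 |
|---|---|---|---|
| Glauber–Mueller, $N=1-e^{-\kappa}$ | 4.8% | 0.50% | 0.05% |
| Lower bound, any SU(3) ensemble | 7.0% | 2.2% | 0.70% |
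| Lower bound if $N\le1$ | 8.6% | 2.7% | 0.86% |

The second half of the answer shows that the power in (14) cannot be improved under the hypotheses of Theorem 1.

**Theorem 2.** *For the BK equation there is a function $\Phi$, independent of the target, with the following properties.*

*(a) In every Pomeron limit $\limsup N\le\Phi(\kappa)$. For the dilute homogeneous target $N\to\Phi(\kappa)$, whatever the profile $f$.*

*(b) For every $\eta>0$, as $\kappa\to0$,*

$$\Phi(\kappa)=\kappa-C\kappa^{3/2}+\tfrac12\kappa^2+O(\kappa^{5/2-\eta}).\tag{17}$$

*(c) Let $G$ be Catalan's constant. Then*

$$\lambda^{3/2}C_0\le C\le\lambda^{1/2}C_0,\qquad\lambda=\frac{8\ln2}{\pi^2},\qquad C_0=\frac{\pi^{3/2}}{3(2G-\ln2)}.\tag{18}$$

*In particular, $0.68<C<1.23$.*

The construction uses Biggins's martingale, and part (a) is a version of his local limit theorem [14]. For branching random walks, the limit of this martingale is known to have a power tail fixed by the partner exponent [15]. I give a direct proof for the dipole cascade.

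*Proof.* **The first step: construction of $\Phi$.** The BK solution has the cascade representation [5]

$$1-N(d,t)=\mathbb E\prod_i[1-N(d_i,t-T)].\tag{19}$$

Changing the factors one at a time shows that any two solutions obey

$$(N-\tilde N)(t)\le P_T\,(N-\tilde N)_+(t-T).\tag{20}$$

We also need a bound on $B$. Fix $1<q<\frac32$. If $N\le\min(1,kr)$ for all dipoles, then $N\le(kr)^{q/2}$, and so

$$B\le b_q(kr)^q,\qquad b_q=\int d\mu\,(a_1a_2)^{q/2}<\infty.\tag{21}$$

By (4), $W_T=e^{-\omega T}\sum_ir_i/r$ is a non-negative martingale of mean 1. It converges to a limit $W$. Define

$$\Phi(\kappa)=1-\mathbb E\,e^{-\kappa W}.\tag{22}$$

The quantity $1-\mathbb Ee^{-\kappa W_T}$ is the result of BK evolution of $1-e^{-\kappa_T}$ over an interval $T$. During this evolution the amplitude stays below $\min(1,\kappa_\tau)$. Equations (12), (21) and (8), together with $0\le X-1+e^{-X}\le X^q$, give

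$$0\le\kappa-(1-\mathbb Ee^{-\kappa W_T})\le\kappa^qe^{-\beta T}+b_q\kappa^q/\beta.$$

Letting $T\to\infty$,

$$0\le\kappa-\Phi(\kappa)\le b_q\kappa^q/\beta.\tag{23}$$

It follows that $\mathbb EW=1$. Since (23) holds for every $q\in(1,\frac32)$, it also follows that

$$\Gamma(-q)\,\mathbb EW^q=\int_0^\infty d\kappa\,\kappa^{-q-1}(\kappa-\Phi)<\infty\qquad\text{for }1<q<\tfrac32.$$

Now split the cascade at time $T$. Fatou's lemma gives $W\ge e^{-\omega T}\sum_i(r_i/r)W^{(i)}$, with independent copies $W^{(i)}$ of $W$. Both sides have mean 1, so they are equal. Hence $\Phi(\kappa_\tau)$ satisfies (19) and is an exact BK solution.

**The second step: universality.** Apply (20) with $\tilde N=\Phi(\kappa_\tau)$. From $N\le u$ and (23),

$$N(d,t)-\Phi(\kappa)\le\Delta_T+c\,\kappa^qe^{-\beta T}.$$

In the other direction, $\Phi(\kappa_T)\le\kappa_T$ and (12) give

$$\Phi(\kappa)-N(d,t)\le\Delta_T+P_T(u-N)(t-T)=\Delta_T+\int_T^td\tau\,P_\tau B(t-\tau).$$

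For the homogeneous target, (10) and (21) bound the last integral by $c\int_T^\infty d\tau\,(1+\tau)^{q/2}e^{-\beta\tau}$. Taking the Pomeron limit and then $T\to\infty$ proves (a).

**The third step: the expansion.** Pass to momentum space:

$$\phi(\xi)=\int_0^\infty\frac{d\kappa}\kappa J_0(\kappa/\xi)\,\Phi(\kappa)=\mathbb E\,\mathrm{arsinh}(\xi W).\tag{24}$$

This transformation turns $B$ into $\phi^2$ [6]. It multiplies Mellin transforms by $g(s)=2^{s-1}\Gamma(\frac s2)/\Gamma(1-\frac s2)$. The BK equation becomes $\omega\xi\phi'=\chi(\xi\partial_\xi)\phi-\phi^2$. Hence, for $0<\mathrm{Re}\,s<1$,

$$\hat\Phi(s)=\frac{m(s)}{g(s)\,[\chi(s)-\omega s]},\qquad m(s)=\int_0^\infty d\xi\,\xi^{-s-1}\phi^2(\xi).\tag{25}$$

We continue this expression to $\mathrm{Re}\,s<\frac52$.

*The numerator.* For every $n\ge0$ one has $|(X\partial_X)^n(X-\mathrm{arsinh}X)|\le c_nX^q$. Since $\mathbb EW^q<\infty$, each function $(\xi\partial_\xi)^n(\phi^2-\xi^2e^{-\xi})$ is $O(\xi^{1+q})$ at small $\xi$. At large $\xi$ it is $O(\ln^2\xi)$. Thus $m(s)-\Gamma(2-s)$ is analytic for $0<\mathrm{Re}\,s<\frac52$ and falls faster than any power of $\mathrm{Im}\,s$.

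*The denominator.* The partial fraction expansion of $\psi$ gives $\chi(s)-\omega s=(s-1)[K(s)-\omega]$, where

$$K(s)=\sum_{n\ge0}\frac2{2n+1}\Big[\frac1{2n+2-s}-\frac1{2n+s}\Big].$$

The imaginary part of $K$ has the sign of $\mathrm{Im}\,s$, so all zeros of $K-\omega$ are real. On the real axis $K$ increases between its poles, with $K(\frac32)=\omega$ and $K(3)=-2$. The only zeros of $\chi(s)-\omega s$ in the strip are therefore $s=1$ and $s=\frac32$. At large $|\mathrm{Im}\,s|$ the inverse denominator in (25) is bounded by a power.

We may now move the contour in $\Phi=\int\frac{ds}{2\pi i}\hat\Phi(s)\kappa^s$ to $\mathrm{Re}\,s=\frac52-\eta$, with $\eta$ small. It crosses three poles.

- At $s=1$ we have $g=1$ and $\chi'=0$, so the contribution is $m(1)\kappa/\omega$. Comparison with (23) yields the sum rule
$$m(1)=\omega.\tag{26}$$
- At $s=\frac32$ we have $\chi'=\frac12[\psi'(\frac14)-\psi'(\frac34)]=8G$. The contribution is $-C\kappa^{3/2}$, with
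$$C=\frac{m(3/2)}{g(3/2)\,(8G-\omega)}.\tag{27}$$
- Near $s=2$ we have $m\simeq1/(2-s)$, $g\simeq2-s$ and $\chi\simeq2/(2-s)$. The contribution is $\kappa^2/2$.

This proves (b).

**The fourth step: the coefficient.** We compare $\phi$ with two explicit functions that obey the same sum rule.

Let $m_0(s)$ be the integral in (25) for $\phi=\mathrm{arsinh}\,\xi$, which is the transform of $1-e^{-\kappa}$. Computing $B$ for this function in coordinate space gives

$$\frac{m_0(s)}{g(s)}=\Gamma(-s)\int d\mu\,[(a_1+a_2)^s-a_1^s-a_2^s].$$

In elliptic coordinates, $\ell=a_1+a_2$ has the distribution $4\,d\ell/[\ell(\ell^2-1)]$. Therefore $\int d\mu\,(\ell^s-1)=2\psi(1)-2\psi(1-\frac s2)$. Subtracting $\chi(s)$ leaves $-\pi\cot(\pi s/2)$, so that

$$m_0(1)=\frac{\pi^2}2,\qquad m_0(\tfrac32)=\frac43\pi^{3/2}g(\tfrac32).$$

Consequently both functions

$$\phi_-=\mathrm{arsinh}(\lambda\xi),\qquad\phi_+=\lambda\,\mathrm{arsinh}(\xi/\lambda)$$

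satisfy (26). Inserted in (27), they give $\lambda^{3/2}C_0$ and $\lambda^{1/2}C_0$ respectively.

Suppose two non-negative functions $\phi_1,\phi_2$ satisfy (26), with $\phi_1\ge\phi_2$ below some $\xi_*$ and $\phi_1\le\phi_2$ above it. Then $\phi_1$ has the larger $m(\frac32)$, because the difference equals

$$\int_0^\infty\frac{d\xi}{\xi^2}\,(\phi_1^2-\phi_2^2)\,(\xi^{-1/2}-\xi_*^{-1/2})\ge0.$$

It remains to check this crossing property for the pairs $(\phi,\phi_-)$ and $(\phi_+,\phi)$.

*The pair $(\phi,\phi_-)$.* By (24) and Jensen's inequality,

$$\xi\phi'=\mathbb E\tanh(\mathrm{arsinh}\,\xi W)\le\tanh\phi.$$

So $\sinh\phi/\xi$ is non-increasing. The difference $\phi-\phi_-$ has the sign of $\sinh\phi/\xi-\lambda$, as required.

*The pair $(\phi_+,\phi)$.* The function $\theta(X)=\mathrm{arsinh}(X)/X$ decreases from 1 to 0. Define $\Psi$ by $\Psi(\theta(X))=(1+X^2)^{-1/2}$, so that $X\theta'=\Psi(\theta)-\theta$. With $v=X/\sqrt{1+X^2}$,

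$$\frac1{\Psi'(\theta)}=\frac{\mathrm{artanh}\,v-v}{v^3}=\frac13+\frac{v^2}5+\dots$$

This increases with $X$, hence decreases with $\theta$, so $\Psi$ is convex. Since $\mathbb EW=1$, Jensen's inequality applies with weight $W$:

$$\phi'=\mathbb E\big[W\Psi(\theta(\xi W))\big]\ge\Psi\big(\mathbb E[W\theta(\xi W)]\big)=\Psi(\phi/\xi).$$

Define $X(\xi)$ by $\theta(X)=\phi/\xi$. The last inequality reads $\theta'(X)\,\xi X'\ge X\theta'(X)$. As $\theta'<0$, the ratio $X/\xi$ is non-increasing. Finally $\phi_+=\xi\,\theta(\xi/\lambda)$, so $\phi_+-\phi$ has the sign of $X/\xi-1/\lambda$, as required. This proves (c). ∎

The new term cannot be absorbed into the normalization of the input, because it changes the energy dependence. Differentiating the Mellin integral gives the effective intercept of the limiting amplitude:

$$\omega_{\rm eff}=\omega\,\frac{\kappa\Phi'}{\Phi}=\omega\Big[1-\frac C2\sqrt\kappa+O(\kappa)\Big].\tag{28}$$

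## A2:

The leading SC have the definite anomalous dimension $\frac14$. Their relative size in different observables is therefore independent of $C$.

Take the homogeneous target, and let $\kappa$ refer to $r=1/Q$. The limiting BK amplitude is then $\Phi(\kappa Qr)$. For $F_L$ and $F_T$, the bound (10) allows the limit to be taken under the integral over $r$.

For the gluon density I use the limiting amplitude and the usual leading-order definition:

$$N(r)\propto\int\frac{dk}{k^3}\,\mathcal F(k)\,[1-J_0(kr)],\qquad xG=\int^{Q^2}\frac{dk^2}{k^2}\,\mathcal F(k).$$

Each observable is proportional to $Q^2\int\frac{ds}{2\pi i}\hat\Phi(s)h_i(s)\kappa^s$. Put $\sigma=s/2$. The photon wave functions for massless quarks [16] and the definition above give the standard weights

$$h_L=\frac{2\cdot4^\sigma\,\Gamma^2(2-\sigma)\,\Gamma^4(1+\sigma)}{\Gamma(4-2\sigma)\,\Gamma(2+2\sigma)},\qquad h_T=\frac{(1+\sigma)(2-\sigma)}{2\sigma(1-\sigma)}\,h_L,\qquad h_G=\frac{4^\sigma\sigma\,\Gamma(1+\sigma)}{\Gamma(2-\sigma)},$$

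and $h_2=h_L+h_T$. All are analytic and bounded by a power on vertical lines in $0<\mathrm{Re}\,s<2$. Moving the contour past $s=\frac32$ gives the relative SC:

$$\delta_i=C\,\frac{h_i(3/2)}{h_i(1)}\,\sqrt\kappa+o(\sqrt\kappa).\tag{29}$$

The values needed are:

| | $h_L$ | $h_T/h_L$ | $h_G$ |
|---|---|---|---|
| $s=1$ | $\pi^3/64$ | $9/2$ | $1$ |
| $s=\frac32$ | $\frac{\sqrt2\,\pi}5\Gamma^2(\frac74)$ | $35/6$ | $\frac3{\sqrt2}\,\Gamma(\frac74)/\Gamma(\frac54)$ |

Using $\Gamma(\frac54)\Gamma(\frac74)=3\sqrt2\,\pi/16$, we find as $\kappa\to0$

$$\delta_L:\delta_2:\delta_T:\delta_G\ =\ 1:\frac{41}{33}:\frac{35}{27}:\frac{5\pi}{8\sqrt2},\qquad\delta_2\simeq1.92\,C\sqrt\kappa.\tag{30}$$

The last ratio depends on the cutoff $k=Q$ in the definition of $xG$. The others involve only measurable quantities.

With this definition, the SC in $xG$ exceed those in $F_2$ by only about 12%. The separation between strongly shadowed gluons and a weakly shadowed $F_2$, found in [2] for HERA kinematics, does not persist in the dilute Pomeron regime.

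These answers leave three problems open.

**P1:** I have bounded $C$ but not computed it. For $N_c=3$ I have only the lower bound (1).

**P2:** The theorems are asymptotic. For $\varepsilon\propto\alpha_s^2$ the Pomeron limit has $\alpha_st\to0$, so by the usual power counting higher orders are small in it. At realistic couplings they are not. The proofs use the positivity of $P_t$, which is lost at fixed next-to-leading order [17]. An extension will probably need a resummed kernel.

**P3:** Pomeron loops lie outside (11). Condition (7) also excludes two objects of comparable size colliding at an impact parameter of the same order. Both cases need separate treatment.

## Alternative answers:

**AA1:** *The SC are given by the multi-Pomeron series.* Kovchegov's series in momentum space [6] has only integer powers, and its second coefficient vanishes at the Pomeron saddle point. Equation (17) reproduces this zero, since $g(2)=0$. However, $\phi$ also contains the larger term $-C\,g(\frac32)\,\xi^{3/2}$.

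The series drops contributions in which the triple-Pomeron vertex lies near the target (the second exponential in Eq. (22) of [6]). For a pure power these grow as $e^{\chi(2s_0)t}$, and $\chi$ has a pole at $2s_0=2$. They cannot be neglected in the Pomeron limit.

Vertices at intermediate rapidity are known to give the dipole pair density the anomalous dimension $0.18$, from $\chi(s)=2\omega$ [9,18]. That exponent belongs to two-Pomeron exchange. The fully unitarized amplitude selects $\chi(s)=\omega s$ instead.

**AA2:** *BFKL dynamics has already been seen.* Small-$x$ resummation improves the fits to HERA data [19]. This does not conflict with (1). Those fits use a running coupling and a fitted input, and they test resummed logarithms rather than the asymptotic behaviour (7).

## Conclusions:

Ref. [2] argued, from one parameterization, that the BFKL Pomeron is hidden where $\kappa\gtrsim1$. In leading-logarithmic evolution, the SC to the Pomeron obey a lower bound that needs no parameterization, no eikonal model and no large-$N_c$ approximation. To keep them below a small fraction $\delta$, one needs $\kappa\le\frac{81}4\delta^2$, whereas the Glauber–Mueller formula asks only for $\kappa\lesssim2\delta$. In the BK equation the square-root law is exact at small $\kappa$, and it affects $F_2$ nearly as strongly as the gluon density.
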